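\documentclass[leqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Lib}{\mathcal L}
\newcommand{\Lmin}{L_{min}}
\newcommand{\Llin}{L_{lin}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\title[The Critical Width of an Open Book]{The Critical Width for the Dimensional Reduction of Ground States on Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55 (35A15, 35R02, 46E35)}
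\keywords{nonlinear Schr\"odinger equation, ground state, metric graphs, open books, symmetry breaking, Beckner's inequality}

\begin{document}

\begin{abstract}
We study action ground states of the focusing nonlinear Schr\"odinger equation on the product of a metric graph with an interval. Le Coz and Shakarov proved, under a compactness assumption, that these ground states come from the graph when the interval is shorter than a critical width. We remove the assumption and determine the critical width up to a universal factor, for every graph, every power and every frequency, in terms of the action levels of the graph alone. Our lower bound is optimal for every power, and we find the optimal upper bound for all powers below the quintic one.

We also show that the critical width is not given by the linearization at the ground states of the graph, even up to a constant factor. The transition may be a jump, with one-dimensional and two-dimensional ground states coexisting at the critical width. This already happens for the cubic equation on a rectangle.
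\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a metric graph and let $L>0$. The product $\Lib_L=\G\times[0,L]$ is a \emph{graph-based open book} in the sense of \cite{LS}: each edge of $\G$ gives a rectangular page, and each vertex gives a binding along which pages are glued. For $p>1$ and $\omega>0$, we are concerned with the equation
\begin{equation}\label{eq:snls}
-\Delta u+\omega u-|u|^{p-1}u=0
\end{equation}
on $\Lib_L$, with Kirchhoff--Neumann conditions. We write $x$ for the variable in $\G$ and $y$ for the transverse one.

In this paper, a \emph{graph} is any connected, locally finite metric graph with at least one edge. There may be infinitely many edges, with arbitrary lengths in $(0,\infty]$, and $|\G|$ denotes the total length. A graph is \emph{finite} if it has finitely many edges, and \emph{compact} if moreover $|\G|<\infty$.

On $X=\G$ or $X=\Lib_L$, the action and Nehari functionals are
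\begin{align*}
S_\omega(u)&=\frac12\|\nabla u\|_{L^2(X)}^2+\frac\omega2\|u\|_{L^2(X)}^2-\frac1{p+1}\|u\|_{L^{p+1}(X)}^{p+1},\\
I_\omega(u)&=\|\nabla u\|_{L^2(X)}^2+\omega\|u\|_{L^2(X)}^2-\|u\|_{L^{p+1}(X)}^{p+1},
\end{align*}
and a \emph{ground state} is a minimizer for
\[
s_\omega(X)=\inf\{S_\omega(u):u\in H^1(X)\setminus\{0\},\ I_\omega(u)=0\}.
\]
As in \cite{LS}, we set $s_{\omega,\G}=s_\omega(\G)$ and $s_{\omega,L}=L^{-1}s_\omega(\Lib_L)$. Functions independent of $y$ show that $s_{\omega,L}\le s_{\omega,\G}$.

\begin{definition}
The \emph{critical width} of $\G$ is
\[
\Lmin=\sup\bigl(\{0\}\cup\{L>0: s_{\omega,L}=s_{\omega,\G}\}\bigr).
\]
\end{definition}

Le Coz and Shakarov \cite[Theorem 1.5]{LS} studied this quantity for finite and periodic graphs. They proved that $\Lmin>0$, and that ground states on narrower books do not depend on $y$, under the assumption
\begin{equation}\label{eq:LS}
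s_{\omega,\G}<s_{\omega,\G}^\infty,
\end{equation}
where $s_{\omega,\G}^\infty$ is the lowest level reached along sequences on the Nehari manifold that tend weakly to $0$. Their proof is by compactness and gives no estimate of $\Lmin$. Moreover, \eqref{eq:LS} fails for every periodic graph, by translation invariance, and for many finite graphs, such as stars made of two or more half-lines.

Our first result needs no assumption on the graph and gives the size of $\Lmin$. It is stated in terms of the length
\begin{equation}\label{eq:LG}
L_\G=\pi\,p^{-\frac{p+1}{p-1}}\,\inf_{t\ge p\omega}\ \frac{s_{t,\G}}{s_{\omega,\G}\,\sqrt{t-\omega}},
\end{equation}
which involves only one-dimensional problems.

\begin{theorem}\label{thm:main}
There is a numerical constant $C_*$ such that, for every graph $\G$, every $p>1$ and every $\omega>0$, the following hold.
\begin{enumerate}
\item We have $0<L_\G\le\pi/\sqrt{(p-1)\omega}$ and
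\[
L_\G\le \Lmin\le C_*L_\G .
\]
\item The map $L\mapsto s_{\omega,L}$ is continuous, equal to $s_{\omega,\G}$ on $(0,\Lmin]$, and strictly decreasing on $[\Lmin,\infty)$.
\item For $L<\Lmin$, the ground states on $\Lib_L$ are exactly the ground states on $\G$, regarded as functions independent of $y$; in particular, either both exist or neither does. For $L>\Lmin$, every ground state on $\Lib_L$ satisfies $\partial_yu\not\equiv0$.
\end{enumerate}
\end{theorem}

Our second result concerns the best constants for a given power. Let
\begin{equation}\label{eq:Cp}
\alpha=\frac2{p-1},\qquad
C_p=\Bigl(\frac{p(p+3)}4\Bigr)^{1+\alpha}\frac{\alpha\,\Gamma(1+\alpha)}{2\sqrt{\pi(1+2\alpha)}\;\Gamma(\frac32+\alpha)} .
\end{equation}

\begin{theorem}\label{thm:optimal}
Let $p>1$.
\begin{enumerate}
\item For every graph and every $\omega>0$, we have $\Lmin\le\min\bigl\{C_pL_\G,\ \pi/\sqrt{(p-1)\omega}\bigr\}$.
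\item If $\G$ is compact and $|\G|\le\pi/\sqrt{p(p-1)\omega}$, then $\Lmin=L_\G=\pi/\sqrt{(p-1)\omega}$.
\item If $p<5$, the supremum of $\Lmin/L_\G$ over all graphs and frequencies is $C_p$.
\end{enumerate}
\end{theorem}

For the cubic equation, the optimal bounds are therefore
\[
1\le \frac{\Lmin}{L_\G}\le\frac{9\sqrt3}{2\pi}=2.48\ldots
\]

There is a natural candidate for an exact formula. Given a ground state $\phi\ge0$ on $\G$, let $-\lambda(\phi)<0$ be the bottom of the spectrum of $-\partial_x^2+\omega-p\phi^{p-1}$. When ground states exist on $\G$, define the \emph{linear threshold}
\[
\Llin=\inf_\phi\frac{\pi}{\sqrt{\lambda(\phi)}} .
\]
It is the width beyond which the mode $\cos(\pi y/L)$ lowers the action to second order, and $\Lmin\le\Llin$. Equality holds on the line, by a theorem of Dolbeault, Esteban and Loss \cite{DEL}. Our third result shows that it fails in general.

\begin{theorem}\label{thm:linear}
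\leavevmode
\begin{enumerate}
\item For every $p>1$, there are compact star graphs and frequencies for which $\Lmin/\Llin$ is arbitrarily small.
\item If $p>9/5$ and $\G$ is an interval of length smaller than, and close enough to, $\pi/\sqrt{(p-1)\omega}$, then $\Lmin<\Llin$.
\item If $\G$ is compact and $\Lmin<\Llin$, then the book of width $\Lmin$ carries both a ground state with $\partial_yu\equiv0$ and a ground state with $\partial_yu\not\equiv0$.
\end{enumerate}
\end{theorem}

Finally, we apply our estimates to some classical graphs. A finite graph satisfies condition (H) of \cite{AST} if each of its points lies on a trail containing two half-lines.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item For every finite non-compact graph,
\[
\pi\Bigl(4^{\frac{p-1}{p+3}}p^{\frac{2(p+1)}{p+3}}-1\Bigr)^{-1/2}\le\Lmin\sqrt\omega\le\frac\pi{\sqrt{p-1}} .
\]
For $p=3$, this gives $1.29\le\Lmin\sqrt\omega\le2.23$.
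\item Under condition {\rm(H)}, we have $\Lmin=2\pi/\sqrt{(p-1)(p+3)\omega}$.
\item On the square grid with unit edges, for $\omega\le1/p$ and up to factors depending only on $p$, the width $\Lmin$ is of size $\omega^{-1/2}$ if $p\le5$, and of size $\omega^{-2/(p-1)}$ if $p>5$. In the latter case, $\Lmin/\Llin\to0$ as $\omega\to0$.
\end{enumerate}
\end{corollary}

Let us place these results in the literature.

Point (1) of Theorem \ref{thm:main} is the main novelty. Points (2) and (3) follow from it by a concavity argument, in the spirit of \cite{DELT}. For finite and periodic graphs, point (2) and the last sentence of point (3) are already in \cite{LS}. The rigidity statement of \cite[Theorem 1.5(2)]{LS} is made on the closed interval $[0,\Lmin]$. Compact graphs satisfy \eqref{eq:LS}, since $s^\infty_{\omega,\G}=+\infty$ for them, so Theorem \ref{thm:linear} shows that the endpoint $L=\Lmin$ must be removed from that statement.

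For minimizers of the energy at fixed mass, dimensional reduction was proved by Terracini, Tzvetkov and Visciglia \cite{TTV} on the product of $\R^N$ with a compact manifold, and by Le Coz and Shakarov \cite{LS24} on a strip with a $\delta$ interaction. Soave, Verzini and Villata \cite{SVV} recently treated the product of $\R^N$ with a compact graph, where the graph is the thin factor. They compute the threshold for local minimality of the reduced solution, while their threshold for global minimality is not explicit. Kikuchi, Shakarov and Tomioka \cite{KST} studied the bifurcation at the linear threshold on the strip of \cite{LS24}. The exact result of \cite{DEL} concerns cylinders, and Corollary \ref{cor:examples}(2) is merely its combination with the rearrangements of \cite{AST}.

Our lower bound uses neither compactness nor equation \eqref{eq:snls}. We apply the sharp fractional Sobolev inequality on the circle, due to Lieb \cite{Li} and written in Fourier variables by Beckner \cite{Be}, to each transverse segment. This reduces the problem on the book to one problem on the graph for each Fourier mode. The constant $C_p$ comes from product test functions. It grows with $p$, and for large $p$ we use instead Maz'ya's truncation \cite{Ma} and a logarithmic test function of Moser type \cite{Mo}, centered on a suitable level set. We do not know the optimal upper constant for $p\ge5$, and we have not tried to optimize $C_*$.

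The paper proceeds as follows. Section \ref{sec:prelim} contains the functional setting, Beckner's inequality and some one-dimensional estimates. In Section \ref{sec:bounds}, we bound $\Lmin$ from both sides and prove Theorem \ref{thm:main}. Section \ref{sec:optimal} establishes the optimality of the constants. The linear threshold is studied in Section \ref{sec:linear}, and the examples in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional setting}

The space $H^1(\G)$ consists of the continuous functions on $\G$ that are $H^1$ on each edge, with square-summable norms. For an interval $I$, we set
\[
H^1(\G\times I)=L^2(I;H^1(\G))\cap H^1(I;L^2(\G)).
\]
These are the functions that are $H^1$ on each page, with square-summable norms and matching traces on the bindings; the space is called $H^1_D$ in \cite{LS}. Since replacing $u$ by $|u|$ does not increase the functionals, we work with real-valued functions when estimating levels.

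\subsection{Notation}

We write $\R_+=[0,\infty)$ and
\[
q=p+1,\qquad \theta=1-\frac2q=\frac1{1+\alpha},\qquad L_0=\frac\pi{\sqrt{(p-1)\omega}} .
\]
Note that $q\alpha=2(1+\alpha)$. The norm $\|\cdot\|_r$ is the $L^r$ norm on the domain at hand. For $t>0$, let $Q_t(u)=\|\nabla u\|_2^2+t\|u\|_2^2$ and
\[
\mu_X(t)=\inf_{u\in H^1(X)\setminus\{0\}}\frac{Q_t(u)}{\|u\|_q^2},\qquad
\sigma_X(t)=\mu_X(t)^{1+\alpha}=\inf_{u\in H^1(X)\setminus\{0\}}\frac{Q_t(u)^{1+\alpha}}{\bigl(\int_X|u|^q\bigr)^{\alpha}} .
\]
Each $u\neq0$ has exactly one positive multiple on the Nehari manifold. Computing its action gives $s_t(X)=\frac{p-1}{2(p+1)}\sigma_X(t)$. Ground states are thus the minimizers for $\mu_X(\omega)$ normalized by $Q_\omega(u)=\|u\|_q^q=\sigma_X(\omega)$. With this notation,
\begin{equation}\label{eq:Lambda}
L_\G=\pi p^{-1-\alpha}\Lambda,\qquad \Lambda=\inf_{t\ge p\omega}\frac{\sigma_\G(t)}{\sigma_\G(\omega)\sqrt{t-\omega}} .
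\end{equation}
We record two elementary facts. Constant test functions give
\begin{equation}\label{eq:const}
\sigma_\G(t)\le|\G|\,t^{1+\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mono}
t\mapsto t^{\frac12+\alpha}/\sqrt{t-\omega}\quad\text{is increasing on }[p\omega,\infty),
\end{equation}
because its derivative is positive for $t>(p+3)\omega/4$.

\subsection{Beckner's inequality}

Let $e_0=1$ and $e_k(y)=\sqrt2\cos(\pi ky)$ for $k\ge1$. For every $f=\sum_kf_ke_k\in H^1(0,1)$,
\begin{equation}\label{eq:beckner}
\|f\|_q^2\le\sum_{k\ge0}\gamma_k|f_k|^2,\qquad\gamma_k=\frac{\Gamma(\frac1q)\,\Gamma(k+1-\frac1q)}{\Gamma(1-\frac1q)\,\Gamma(k+\frac1q)} .
\end{equation}
This is the sharp Sobolev inequality of order $\theta/2$ on the circle with normalized measure, applied to the even extension of $f$. It holds for all $2<q<\infty$; see \cite{Li,Be}, or \cite[Section 1]{DZ} for this formulation. We have $\gamma_0=1$ and $\gamma_1=p$.

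\begin{lemma}\label{lem:gamma}
For $k\ge1$, we have $\gamma_k\le pk^\theta\le1+(p-1)k^2$.
\end{lemma}

\begin{proof}
Since $\artanh$ is convex on $[0,1)$ and vanishes at $0$,
\[
\log\frac{\gamma_{k+1}}{\gamma_k}=\log\frac{2k+1+\theta}{2k+1-\theta}=2\artanh\frac\theta{2k+1}\le2\theta\artanh\frac1{2k+1}=\theta\log\frac{k+1}k .
\]
This gives the first inequality. The second follows from $pk^\theta\le p+p\theta(k-1)$ and $p\theta\le p-1$.
\end{proof}

\subsection{Levels in dimension one}

\begin{lemma}\label{lem:lower1d}
For every graph and every $t>0$,
\[
\sigma_\G(t)\ge t^{\frac12+\alpha}\Bigl(1+\frac1{|\G|\sqrt t}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $v\in H^1(\G)$. We have $\inf v^2\le\|v\|_2^2/|\G|$. Integrating $(v^2)'$ along simple paths, we get
\[
\|v\|_\infty^2\le\frac{\|v\|_2^2}{|\G|}+2\|v\|_2\|v'\|_2\le\Bigl(\frac1{t|\G|}+\frac1{\sqrt t}\Bigr)Q_t(v).
\]
It remains to use $\bigl(\int|v|^q\bigr)^\alpha\le\|v\|_\infty^2\,(Q_t(v)/t)^\alpha$.
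\end{proof}

The ground state on $\R$ and on $\R_+$ at frequency $\tau$ is the soliton
\[
\phi_\tau(y)=(q\tau/2)^{\alpha/2}\sech^\alpha(\sqrt\tau\,y/\alpha),
\]
and it satisfies $\|\phi_\tau'\|_2^2=\frac\tau{1+2\alpha}\|\phi_\tau\|_2^2$. Hence $\sigma_\R=2\sigma_{\R_+}$ and
\[
\sigma_{\R_+}(\tau)=\tau^{\frac12+\alpha}\Bigl(1+\frac1\alpha\Bigr)^{1+\alpha}\frac{\alpha\sqrt\pi\,\Gamma(1+\alpha)}{2\Gamma(\frac32+\alpha)} .
\]
With $K_p=\pi p^{-1-\alpha}C_p$, this formula can be rewritten as
\begin{equation}\label{eq:Kp}
\sigma_{\R_+}(\tau)=K_p\frac{(\tau+\kappa^2)^{1+\alpha}}\kappa\qquad\text{when }\tau=(1+2\alpha)\kappa^2 .
\end{equation}
Testing with $e^{-\kappa y}$ gives $K_p\le\frac12(1+\frac1\alpha)^\alpha\le\frac e2$. Since $p^\alpha=(1+\frac2\alpha)^\alpha\le e^2$, we obtain
\begin{equation}\label{eq:Cpbound}
C_p\le e^3p/(2\pi).
\end{equation}

We will use rearrangements on finite graphs \cite[Proposition 3.1]{AST}. If $0\le v\in H^1(\G)$, its decreasing rearrangement on $[0,|\G|)$ has the same $L^r$ norms as $v$ and no larger Dirichlet integral. If $\G$ satisfies (H), then almost every value in $(0,\max v)$ is taken at least twice, and the same is true of the symmetric rearrangement on $\R$.

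\begin{lemma}\label{lem:interval}
Let $\ell,t>0$.
\begin{enumerate}
\item If $(p-1)t\ell^2\le\pi^2$, then $\sigma_{[0,\ell]}(t)=\ell t^{1+\alpha}$. If $(p-1)t\ell^2<\pi^2$, the only minimizers are the constants.
\item The function $t\mapsto t^{-\frac12-\alpha}\sigma_{[0,\ell]}(t)$ is non-decreasing.
\item We have $\mu_{\R_+}(t)\le\bigl(1+\frac1{\ell\sqrt t}\bigr)\mu_{[0,\ell]}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:beckner}, Lemma \ref{lem:gamma} and scaling, $\ell^\theta\|f\|_q^2\le\|f\|_2^2+(p-1)\pi^{-2}\ell^2\|f'\|_2^2$ on $[0,\ell]$. This proves (1).

By compactness and rearrangement, $[0,\ell]$ carries a non-negative, non-increasing ground state $f$ at frequency $t$. It solves $-f''+tf=f^p$ with $f'(0)=0$. For $\ell'<\ell$,
\[
\int_0^{\ell'}(f'^2+tf^2)=\int_0^{\ell'}f^q+f(\ell')f'(\ell')\le\int_0^{\ell'}f^q .
\]
Therefore $\sigma_{[0,\ell']}(t)\le\int_0^{\ell'}f^q\le\sigma_{[0,\ell]}(t)$. As $t^{-\frac12-\alpha}\sigma_{[0,\ell]}(t)=\sigma_{[0,\ell\sqrt t]}(1)$, we get (2).

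For (3), extend $f$ by $f(\ell)e^{-\sqrt t(y-\ell)}$. This increases $\|f\|_q$, and it increases $Q_t(f)$ by $\sqrt tf(\ell)^2\le\sqrt t\|f\|_2^2/\ell\le Q_t(f)/(\ell\sqrt t)$.
\end{proof}

\section{Bounds on the critical width}\label{sec:bounds}

\subsection{The rescaled problem}

On $\G\times[0,1]$, let
\[
Q_{\omega,L}(u)=\|\partial_xu\|_2^2+L^{-2}\|\partial_yu\|_2^2+\omega\|u\|_2^2,\qquad\mu_{\omega,L}=\inf_{u\neq0}\frac{Q_{\omega,L}(u)}{\|u\|_q^2} .
\]
Dilating the variable $y$ gives $\sigma_{\Lib_L}(\omega)=L\mu_{\omega,L}^{1+\alpha}$. Thus $\mu_{\omega,L}\le\mu_\G(\omega)$, with equality exactly when $s_{\omega,L}=s_{\omega,\G}$. Clearly $\mu_{\omega,L}$ is non-increasing in $L$.

\subsection{The lower bound}

\begin{proposition}\label{prop:modes}
Let $t_k=\omega+\pi^2k^2/L^2$. Then
\[
\frac{\sigma_{\Lib_L}(\omega)}L\ge\min\Bigl\{\sigma_\G(\omega),\ \inf_{k\ge1}\frac{\sigma_\G(t_k)}{k\,p^{1+\alpha}}\Bigr\}.
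\]
In particular, $L\le\Lmin$ as soon as
\begin{equation}\label{eq:criterion}
\sigma_\G(t_k)\ge k\,p^{1+\alpha}\sigma_\G(\omega)\qquad\text{for all }k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in H^1(\G\times[0,1])$ and $u_k=\int_0^1u(\cdot,y)e_k(y)\,dy\in H^1(\G)$. Expanding $u$ and $\partial_xu$ in cosines, and $\partial_yu$ in sines, we find
\[
Q_{\omega,L}(u)=\sum_{k\ge0}Q_{t_k}(u_k).
\]
For almost every $x$, inequality \eqref{eq:beckner} gives $\|u(x,\cdot)\|_q^2\le\sum_k\gamma_k|u_k(x)|^2$. We take the norm of both sides in $L^{q/2}(\G)$ and use the triangle inequality:
\[
\|u\|_q^2\le\sum_{k\ge0}\gamma_k\|u_k\|_q^2\le\sum_{k\ge0}\frac{\gamma_k}{\mu_\G(t_k)}Q_{t_k}(u_k).
\]
Hence $\mu_{\omega,L}\ge\inf_{k\ge0}\mu_\G(t_k)/\gamma_k$. Raise this to the power $1+\alpha$ and apply Lemma \ref{lem:gamma}.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $0<L_\G\le L_0$ and $L_\G\le\Lmin$.
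\end{proposition}

\begin{proof}
By Lemma \ref{lem:lower1d}, $\sigma_\G(t)/\sqrt t$ is bounded away from $0$ for $t\ge\omega$, so $\Lambda>0$. Since $Q_{p\omega}\le pQ_\omega$, we have $\sigma_\G(p\omega)\le p^{1+\alpha}\sigma_\G(\omega)$. The choice $t=p\omega$ in \eqref{eq:Lambda} then gives $L_\G\le L_0$. Consequently, for $L=L_\G$ and $k\ge1$, we have $t_k\ge p\omega$. The definition of $\Lambda$ yields
\[
\sigma_\G(t_k)\ge\Lambda\frac{\pi k}{L_\G}\sigma_\G(\omega)=k\,p^{1+\alpha}\sigma_\G(\omega),
\]
which is \eqref{eq:criterion}.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
We have $\Lmin\le L_0$ and $\Lmin\le\sigma_{\G\times\R_+}(\omega)/\sigma_\G(\omega)$.
\end{lemma}

\begin{proof}
Let $f=1+\delta e_1$ and $u(x,y)=v(x)f(y)$. Since $\|v\|_2^2\le Q_\omega(v)/\omega$, taking the infimum over $v$ gives
\[
\mu_{\omega,L}\le\mu_\G(\omega)\frac{\|f\|_2^2+\|f'\|_2^2/(\omega L^2)}{\|f\|_q^2}=\mu_\G(\omega)\frac{1+\delta^2\bigl(1+\pi^2/(\omega L^2)\bigr)}{1+p\delta^2+o(\delta^2)} .
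\]
If $L>L_0$, the last fraction is smaller than $1$ for small $\delta$. This proves the first bound.

Next, cut $\G\times\R_+$ into the slabs $X_j=\G\times[jL,(j+1)L]$. For $u\in H^1(\G\times\R_+)$,
\[
Q_\omega(u)\ge\mu_{\Lib_L}(\omega)\sum_j\|u\|_{L^q(X_j)}^2\ge\mu_{\Lib_L}(\omega)\|u\|_q^2 .
\]
Thus $\sigma_{\Lib_L}(\omega)\le\sigma_{\G\times\R_+}(\omega)$. The left-hand side equals $L\sigma_\G(\omega)$ whenever $s_{\omega,L}=s_{\omega,\G}$, and the second bound follows.
\end{proof}

\begin{proposition}\label{prop:Cp}
We have $\Lmin\le K_p\Lambda=C_pL_\G$.
\end{proposition}

\begin{proof}
Given $t>\omega$, let $\kappa=\sqrt{t-\omega}$, $\tau=(1+2\alpha)\kappa^2$ and $f=\phi_\tau$ on $\R_+$. Then $\|f'\|_2=\kappa\|f\|_2$ and
\[
\int_0^\infty f^q=(\tau+\kappa^2)\|f\|_2^2=\sigma_{\R_+}(\tau).
\]
For $u(x,y)=v(x)f(y)$, we have $Q_\omega(u)=\|f\|_2^2\,Q_t(v)$. By \eqref{eq:Kp},
\[
\sigma_{\G\times\R_+}(\omega)\le\sigma_\G(t)\frac{\|f\|_2^{2+2\alpha}}{(\int f^q)^\alpha}=\sigma_\G(t)\frac{\sigma_{\R_+}(\tau)}{(\tau+\kappa^2)^{1+\alpha}}=K_p\frac{\sigma_\G(t)}{\sqrt{t-\omega}} .
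\]
Lemma \ref{lem:upper} concludes the proof.
\end{proof}

\subsection{Large powers}

As $p\to\infty$, the constant $C_p$ is of order $p$. We now remove this loss. In this subsection, $c$ and $C$ denote positive numerical constants.

\begin{proposition}\label{prop:large}
If $p\ge9$ and $t\ge p\omega$, then
\[
\Lmin\le\frac Cp\,\frac{\sigma_\G(t)}{\sigma_\G(\omega)\sqrt t}.
\]
\end{proposition}

\begin{proof}
Note that $\alpha\le1/4$.

\emph{Step 1: truncation.} Choose $v\ge0$, $v\ne0$, with $Q_t(v)\le2\mu_\G(t)\|v\|_q^2$. For $j\in\mathbb Z$, let
\[
g_j=\min\{(2^{-j}v-1)_+,1\},\qquad M_j=|\{v>2^j\}|,\qquad N_j=\|g_j'\|_2^2+tM_j .
\]
We have
\[
\sum_j4^jN_j\le\|v'\|_2^2+\frac43t\|v\|_2^2\le\frac83\mu_\G(t)\|v\|_q^2
\]
and
\[
\|v\|_q^2\le\Bigl(\sum_j2^{(j+2)q}M_{j+1}\Bigr)^{2/q}\le16\sum_j4^jM_{j+1}^{2/q}.
\]
Hence there is $j$ with $M_{j+1}>0$ and $N_j\le43\mu_\G(t)M_{j+1}^{2/q}\le43\mu_\G(t)M_{j}^{2/q}$. We write $g,M,N$ for $g_j,M_j,N_j$. Then $g$ takes the value $1$, and
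\begin{equation}\label{eq:cond}
N\ge tM,\qquad N^{1+\alpha}M^{-\alpha}\le C\sigma_\G(t).
\end{equation}

Suppose that $g>0$ everywhere. Then $|\G|=M$, and \eqref{eq:cond} and \eqref{eq:const} give
\[
\frac{\sigma_\G(t)}{\sigma_\G(\omega)\sqrt t}\ge c\,\frac{t^{\frac12+\alpha}}{\omega^{1+\alpha}}\ge c\sqrt{\frac p\omega}\ge c\,pL_0 .
\]
The result then follows from $\Lmin\le L_0$. From now on, we assume that $g$ vanishes somewhere.

\emph{Step 2: choice of a range of values.} For Borel sets $J\subset(0,1)$, define the finite measures
\[
m(J)=|g^{-1}(J)|,\qquad d(J)=\int_{g^{-1}(J)}(|g'|^2+t)\,dx .
\]
When $J$ is a non-empty open interval, we also set
\[
n(J)=d(J)/|J|^2,\qquad\Phi(J)=m(J)^{\frac12-\alpha}\,n(J)^{\frac12+\alpha}.
\]
The graph is connected and $g$ takes the values $0$ and $1$. Therefore
\[
|J|\le\int_{g^{-1}(J)}|g'|\,dx\le\sqrt{m(J)d(J)},
\]
that is, $m(J)n(J)\ge1$. It follows that $\Phi(J)\ge M^{-2\alpha}$, so $\inf\Phi>0$. We fix an open interval $J$ with $\Phi(J)\le2\inf\Phi$, and write $m,d,n$ for $m(J),d(J),n(J)$. Comparing with the interval $(0,1)$ and using \eqref{eq:cond}, we get
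\begin{equation}\label{eq:Phi}
\Phi(J)\le2N^{1+\alpha}M^{-\alpha}\sqrt{M/N}\le C\sigma_\G(t)/\sqrt t .
\end{equation}

\emph{Step 3: choice of a center.} The restriction to $J$ of the measure $m(\cdot)/m+d(\cdot)/d$ has total mass $2$. By the weak-type Hardy--Littlewood inequality, with constant $3$, its centered maximal function exceeds $24/|J|$ on a set of length at most $|J|/4$. We choose $r$ in the middle half of $J$ and outside this set. For $0<\rho\le1/4$, the intervals $J_\rho=(r-\rho|J|,r+\rho|J|)$ lie in $J$ and satisfy
\begin{equation}\label{eq:upperdens}
m(J_\rho)\le48\rho\,m,\qquad d(J_\rho)\le48\rho\,d .
\end{equation}
In particular, $n(J_\rho)\le12n/\rho$. Since $\Phi(J_\rho)\ge\Phi(J)/2$, we deduce that
\[
\bigl(m(J_\rho)/m\bigr)^{\frac12-\alpha}\ge\tfrac12(\rho/12)^{\frac12+\alpha}.
\]
As $\alpha\le1/4$, this gives
\begin{equation}\label{eq:lowerdens}
m(J_\rho)\ge c\rho^3m .
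\end{equation}

\emph{Step 4: the test function.} Let $h=\sqrt{m/n}$. Since $n\ge d\ge tm$, we have $\omega h^2\le th^2\le1$. Let $k=\lceil1/\alpha\rceil$ and $\rho_i=2^{-i}$. Let $F$ be the continuous function on $\R_+$ such that $F(\rho_i)=i-2$ for $2\le i\le k+2$, which is affine between consecutive such points and constant outside $[\rho_{k+2},\rho_2]$. On $\G\times\R_+$, define
\[
\varrho(x,y)=\max\Bigl\{\frac{|g(x)-r|}{|J|},\frac yh\Bigr\},\qquad u=F(\varrho).
\]
Then $u\in H^1(\G\times\R_+)$, and $\{\varrho<\rho_i\}=g^{-1}(J_{\rho_i})\times[0,\rho_ih)$ for $i\ge2$.

On the shell $\{\rho_{i+1}\le\varrho<\rho_i\}$, we have $0\le u\le i-1$ and $|\nabla u|^2\le4\rho_i^{-2}(|g'|^2/|J|^2+h^{-2})$. By \eqref{eq:upperdens}, the Dirichlet integral of $u$ over this shell is at most
\[
192\,(hn+m/h)=384\sqrt{mn},
\]
and only $k$ shells contribute. Also,
\[
\omega\|u\|_2^2\le48\,\omega mh\sum_{i\ge2}(i-1)^2\rho_i^2\le Cm/h=C\sqrt{mn}.
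\]
Thus $Q_\omega(u)\le Ck\sqrt{mn}$. On the other hand, $u=k$ on $\{\varrho<\rho_{k+2}\}$, so \eqref{eq:lowerdens} gives $\int u^q\ge c\,k^q16^{-k}mh$. Recalling that $q\alpha=2(1+\alpha)$, we obtain
\[
\sigma_{\G\times\R_+}(\omega)\le C\,k^{-1-\alpha}16^{k\alpha}\,(mn)^{\frac{1+\alpha}2}(mh)^{-\alpha}=C\,k^{-1-\alpha}16^{k\alpha}\,\Phi(J)\le\frac Cp\Phi(J).
\]
We conclude with \eqref{eq:Phi} and Lemma \ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:lower} gives all of (1) except the upper bound on $\Lmin$. For $p\le9$, that bound follows from Proposition \ref{prop:Cp} and \eqref{eq:Cpbound}. For $p\ge9$, Proposition \ref{prop:large} gives $\Lmin\le C\Lambda/p=Cp^\alpha L_\G/\pi\le Ce^2L_\G/\pi$.

As a function of $L^{-2}\in(0,\infty)$, the number $\mu_{\omega,L}$ is an infimum of non-decreasing affine functions. It is therefore concave, non-decreasing and continuous. By (1), it reaches its maximum $\mu_\G(\omega)$, so it is strictly increasing until it does. This proves (2).

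Let $L<\Lmin$. If a minimizer $u$ for $\mu_{\omega,L}$ had $\partial_yu\not\equiv0$, then
\[
Q_{\omega,\Lmin}(u)<Q_{\omega,L}(u)=\mu_\G(\omega)\|u\|_q^2,
\]
contradicting (2). Finally, for any $L$, a function independent of $y$ is a ground state on $\Lib_L$ if and only if it is a ground state on $\G$ and $s_{\omega,L}=s_{\omega,\G}$. This proves (3).
\end{proof}

\section{Optimality of the constants}\label{sec:optimal}

\subsection{Short graphs}

\begin{proposition}\label{prop:short}
If $\G$ is compact and $p(p-1)\omega|\G|^2\le\pi^2$, then $L_\G=\Lmin=L_0$.
\end{proposition}

\begin{proof}
Let $\ell=|\G|$ and $t\ge p\omega$. By rearrangement and Lemma \ref{lem:interval},
\[
\sigma_\G(t)\ge\sigma_{[0,\ell]}(t)\ge\Bigl(\frac t{p\omega}\Bigr)^{\frac12+\alpha}\sigma_{[0,\ell]}(p\omega)=\Bigl(\frac t{p\omega}\Bigr)^{\frac12+\alpha}\ell\,(p\omega)^{1+\alpha}.
\]
With \eqref{eq:const} and \eqref{eq:mono}, this gives $\Lambda\ge p^{1+\alpha}/\sqrt{(p-1)\omega}$, that is, $L_\G\ge L_0$. But $L_\G\le\Lmin\le L_0$ by Proposition \ref{prop:lower} and Lemma \ref{lem:upper}.
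\end{proof}

\subsection{Double stars}

Given integers $R\ge M\ge4$, let $\G$ consist of two vertices $o_1$ and $o_2$ joined by an edge, with $R$ terminal edges at $o_1$ and $M$ terminal edges at $o_2$. All edges have length $1$. In the regime we consider, the constants are ground states on $\G$, and they compete on the book with a product function located on the smaller star.

\begin{lemma}\label{lem:spectrum}
Let $\nu$ be the first positive eigenvalue of the Kirchhoff Laplacian on $\G$, and let $\psi$ be an eigenfunction for $\nu$ with $\|\psi\|_2=1$. Then $\frac1{4M}\le\nu\le\frac2M$, the next eigenvalue is at least $1$, and $\|\psi\|_q^2\ge\frac14(M+\frac12)^{-\theta}$.
\end{lemma}

\begin{proof}
Cut the central edge at its midpoint, obtaining two stars $\G_1\ni o_1$ and $\G_2\ni o_2$. On each of them,
\begin{equation}\label{eq:star}
\|f-f(o_i)\|_{L^2(\G_i)}\le\|f'\|_{L^2(\G_i)} .
\end{equation}
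Thus $\|f\|_2\le\|f'\|_2$ on a subspace of codimension two, and the third eigenvalue is at least $1$.

Every point of $\G$ is within distance $2$ of $o_1$. Treating the $R$ terminal edges at $o_1$ separately, we find $\|f-f(o_1)\|_2^2\le2(M+1)\|f'\|_2^2$, whence $\nu\ge1/(4M)$. Now let $f$ be equal to $0$ on the terminal edges at $o_1$, to $1$ on those at $o_2$, and affine on the central edge. Then $\|f'\|_2=1$ and $\|f-c\|_2^2\ge RM/(R+M)\ge M/2$ for every constant $c$. Hence $\nu\le2/M\le1/2$.

Let $c_i$ be the mean of $\psi$ on $\G_i$. By \eqref{eq:star}, we have $c_1^2|\G_1|+c_2^2|\G_2|\ge1-\nu\ge1/2$. Since $c_1|\G_1|=-c_2|\G_2|$ and $|\G_1|\ge|\G_2|$, the second term is the larger one. So $\|\psi\|_{L^2(\G_2)}^2\ge1/4$, and H\"older's inequality on $\G_2$ gives the last claim.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $1<p<5$. There are double stars and frequencies for which $\Lmin/L_\G$ is arbitrarily close to $C_p$.
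\end{proposition}

\begin{proof}
\emph{Step 1: choice of the parameters.} By Lemma \ref{lem:lower1d}, $\sigma_\G(t)\ge\sqrt t/2$ for $t\ge1$. Proposition \ref{prop:modes} then provides $c_0>0$, depending only on $p$, such that $\mu_{\Lib_L}(1)\ge2c_0$ for all double stars and all $L\ge1$. Let
\[
\Sigma=\mu_{\R_+}(\nu)/\|\psi\|_q^2 .
\]
By Lemma \ref{lem:spectrum}, $\Sigma^{1+\alpha}\le C(p)M^{\frac12-\alpha}$, and $\alpha>1/2$ because $p<5$. Given $\eta\in(0,1)$, we can thus fix $M$ such that $\Sigma\le\eta c_0$ for all $R\ge M$. We also fix $L=2\sqrt M/\eta$, so that $L\sqrt\nu\ge1/\eta$. Finally, we define $\omega$ by
\[
\omega\,(L|\G|)^\theta=\Sigma_0:=(1+\eta)^{-4}\Sigma .
\]
As $R\to\infty$, we have $\omega\to0$ and $\omega/\nu\to0$.

\emph{Step 2: for large $R$, we have $\mu_{\Lib_L}(\omega)\ge\Sigma_0$.} Norms in this step are taken on $\Lib_L$. Decompose a real function $u\in H^1(\Lib_L)$ as
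\[
u=a(y)+z,\qquad z=b(y)\psi(x)+w,
\]
where $w(\cdot,y)$ is orthogonal to $1$ and $\psi$ in $L^2(\G)$. The three terms $a$, $b\psi$ and $w$ are orthogonal for $Q_\omega$.

For large $R$ we have $L\le L_0$, so Lemma \ref{lem:interval}(1) gives $Q_\omega(a)\ge\Sigma_0\|a\|_q^2$. Lemma \ref{lem:interval}(3) gives $Q_\omega(b\psi)\ge(1+\eta)^{-1}\Sigma\|b\psi\|_q^2$. Since $\|\partial_xw\|_2\ge\|w\|_2$, we also have
\[
Q_\omega(w)\ge\tfrac12Q_1(w)\ge c_0\|w\|_q^2\ge\eta^{-1}\Sigma\|w\|_q^2 .
\]
By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:z}
\|z\|_q^2\le(1+2\eta)\,\Sigma^{-1}Q_\omega(z).
\end{equation}

There is a constant $A$, depending on $p$ and $\eta$, such that for all real numbers $a$ and $z$,
\[
|a+z|^q\le|a|^q+q|a|^{q-2}az+A|a|^{q-2}z^2+(1+\eta)|z|^q .
\]
Indeed, by homogeneity we may take $a=1$; the inequality is then clear for large $|z|$, and follows from Taylor's formula for bounded $z$. We integrate it over $\Lib_L$. The term linear in $z$ disappears, because $z(\cdot,y)$ has mean zero. Since $\|z\|_2^2\le4M\|\partial_xz\|_2^2$, we have
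\[
\sup_y\|z(\cdot,y)\|_{L^2(\G)}^2\le2\|z\|_2^2+\|\partial_yz\|_2^2\le8MQ_\omega(z).
\]
Moreover, $\int_0^L|a|^{q-2}dy\le L^{2/q}|\G|^{-\theta}\|a\|_q^{q-2}$. Therefore
\[
\|u\|_q^q\le\|a\|_q^q+\delta_R\|a\|_q^{q-2}Q_\omega(z)+(1+\eta)\|z\|_q^q,\qquad\delta_R=8AML^{2/q}|\G|^{-\theta}.
\]
For large $R$, we have $\delta_R\le1/c_0\le\eta/\Sigma$. Taking the power $2/q<1$ and using \eqref{eq:z}, we find
\[
\|u\|_q^2\le\|a\|_q^2+\delta_RQ_\omega(z)+(1+\eta)\|z\|_q^2\le\frac{Q_\omega(a)}{\Sigma_0}+\frac{\eta+(1+\eta)^3}\Sigma Q_\omega(z)\le\frac{Q_\omega(u)}{\Sigma_0}.
\]

\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:const},
\[
\Sigma_0^{1+\alpha}\le\sigma_{\Lib_L}(\omega)\le L\sigma_\G(\omega)\le L|\G|\omega^{1+\alpha}=\Sigma_0^{1+\alpha}.
\]
Hence $L\le\Lmin$, and $\Lmin\sigma_\G(\omega)\ge\Sigma_0^{1+\alpha}$. Now let $\tau=\nu+\omega$, $\kappa^2=\tau/(1+2\alpha)$ and $t=\omega+\kappa^2$. For large $R$, we have $t\ge p\omega$. We test $\sigma_\G(t)$ with $\psi$, for which $Q_t(\psi)=\tau+\kappa^2$. By \eqref{eq:Kp},
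\[
C_pL_\G\,\sigma_\G(\omega)\le K_p\frac{\sigma_\G(t)}\kappa\le\frac{\sigma_{\R_+}(\tau)}{\|\psi\|_q^{2+2\alpha}}=\Bigl(1+\frac\omega\nu\Bigr)^{\frac12+\alpha}\Sigma^{1+\alpha}.
\]
Thus $\liminf_{R\to\infty}\Lmin/L_\G\ge C_p(1+\eta)^{-4(1+\alpha)}$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Point (1) follows from Lemma \ref{lem:upper} and Proposition \ref{prop:Cp}. Points (2) and (3) then follow from Propositions \ref{prop:short} and \ref{prop:sharp}.
\end{proof}

\section{The linear threshold}\label{sec:linear}

For a ground state $\phi\ge0$ on $\G$, the number $\lambda(\phi)$ is the best constant in
\begin{equation}\label{eq:lambda}
p\int_\G\phi^{p-1}v^2\,dx\le Q_\omega(v)+\lambda(\phi)\|v\|_2^2,\qquad v\in H^1(\G).
\end{equation}
It is finite because $\phi$ is bounded, and positive as one sees by taking $v=\phi$.

\begin{lemma}\label{lem:linear}
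Assume that $\G$ carries a ground state. Then $\Lmin\le\Llin$. If $\mu_\G(t)\ge p\mu_\G(\omega)$ for some $t>\omega$, then $\Llin\ge\pi/\sqrt{t-\omega}$.
\end{lemma}

\begin{proof}
For $u=\phi(x)+\delta v(x)e_1(y)$, a Taylor expansion based on $\|\phi\|_q^{q-2}=\mu_\G(\omega)$ gives
\[
Q_{\omega,L}(u)-\mu_\G(\omega)\|u\|_q^2=\delta^2\Bigl(Q_\omega(v)+\frac{\pi^2}{L^2}\|v\|_2^2-p\int_\G\phi^{p-1}v^2\,dx\Bigr)+o(\delta^2).
\]
If $\pi^2/L^2<\lambda(\phi)$, this can be made negative, which proves the first claim. For the second, H\"older's inequality gives
\[
p\int_\G\phi^{p-1}v^2\,dx\le p\mu_\G(\omega)\|v\|_q^2\le Q_t(v),
\]
so that $\lambda(\phi)\le t-\omega$ for every ground state $\phi$.
\end{proof}

\subsection{Two counterexamples}

\begin{proposition}\label{prop:stars}
Let $p>1$, let $\G$ be the star with $N$ edges of length $1$, and let $\omega=N^{-\theta}/(8p)$. As $N\to\infty$, the width $\Lmin$ stays bounded, while $\Llin\to\infty$.
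\end{proposition}

\begin{proof}
Let $o$ be the center and $v\in H^1(\G)$. The $L^2$ and $L^\infty$ norms of $v-v(o)$ are at most $\|v'\|_2$, and hence so is its $L^q$ norm. In particular, $\sqrt N|v(o)|\le\|v\|_2+\|v'\|_2$. It follows that $\|v\|_q\le N^{-\theta/2}\|v\|_2+2\|v'\|_2$. With \eqref{eq:const}, we obtain
\[
\Bigl(4+\frac1{tN^\theta}\Bigr)^{-1}\le\mu_\G(t)\le tN^\theta .
\]
Thus $\mu_\G(2p\omega)\ge1/8\ge p\mu_\G(\omega)$, and Lemma \ref{lem:linear} gives $\Llin\ge\pi/\sqrt{(2p-1)\omega}\to\infty$.

On the other hand, $\mu_\G(\omega)\ge1/(8p+4)$, and a test function supported in one edge bounds $\sigma_\G(1)$ independently of $N$. The choice $t=1$ in \eqref{eq:Lambda} shows that $L_\G$ is bounded, and so is $\Lmin$ by Theorem \ref{thm:main}.
\end{proof}

\begin{proposition}\label{prop:rectangle}
Let $p>9/5$ and $\G=[0,\ell]$. If $\ell<L_0$ is close enough to $L_0$, then $\Lmin<\Llin=L_0$.
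\end{proposition}

\begin{proof}
By Lemma \ref{lem:interval}(1), the only non-negative ground state on $\G$ is the constant $\omega^{1/(p-1)}$. Hence $\Llin=L_0$. Use the coordinates $\xi=\pi x/\ell$ and $\zeta=\pi y/L_0$ on $\Lib_{L_0}$, and let $\langle\cdot\rangle$ denote the mean over $[0,\pi]^2$. Then $s_{\omega,L_0}<s_{\omega,\G}$ as soon as some function $u$ satisfies
\[
D_\ell(u):=\Bigl\langle(p-1)\Bigl(\frac{L_0^2}{\ell^2}(\partial_\xi u)^2+(\partial_\zeta u)^2\Bigr)+u^2\Bigr\rangle-\langle|u|^q\rangle^{2/q}<0 .
\]
By continuity in $\ell$, it suffices to find $u$ with $D_{L_0}(u)<0$. Let $u=1+v$, where
\[
v=\delta(\cos\xi+\cos\zeta)+\delta^2\Bigl(\frac p{12}(\cos2\xi+\cos2\zeta)+p\cos\xi\cos\zeta\Bigr).
\]
Since $\langle v\rangle=0$, Taylor's formula gives
\[
\frac{D_{L_0}(u)}{p-1}=\langle|\nabla v|^2-v^2\rangle-\frac p3\langle v^3\rangle-\frac{p(p-2)}{12}\langle v^4\rangle+\frac{p^2}4\langle v^2\rangle^2+O(\delta^5).
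\]
Up to errors $O(\delta^5)$, we have
\[
\langle|\nabla v|^2-v^2\rangle=\frac{13p^2}{48}\delta^4,\qquad\langle v^3\rangle=\frac{13p}8\delta^4,\qquad\langle v^4\rangle=\frac94\delta^4,\qquad\langle v^2\rangle^2=\delta^4 .
\]
Therefore $D_{L_0}(u)=\frac1{24}p(p-1)(9-5p)\delta^4+O(\delta^5)$, which is negative for small $\delta$. We conclude by Theorem \ref{thm:main}(2).
\end{proof}

\subsection{Ground states at the critical width}

\begin{proposition}\label{prop:coexist}
Let $\G$ be compact. If all the ground states on the book of width $\Lmin$ are independent of $y$, then $\Lmin=\Llin$.
\end{proposition}

\begin{proof}
We work on $\G\times[0,1]$, where the embedding of $H^1$ into $L^q$ is compact. Let $L_n>\Lmin$ with $L_n\to\Lmin$. Let $u_n\ge0$ be a minimizer for $\mu_{\omega,L_n}$, normalized by
\[
Q_{\omega,L_n}(u_n)=\|u_n\|_q^q=\mu_{\omega,L_n}^{1+\alpha}.
\]
Along a subsequence, $u_n$ converges weakly in $H^1$ and strongly in $L^q$. By lower semicontinuity and Theorem \ref{thm:main}(2), the limit is a ground state for the width $\Lmin$. By assumption, it is then a ground state $\phi\ge0$ on $\G$.

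Let $\bar u_n=\int_0^1u_n\,dy$ and $z_n=u_n-\bar u_n$. Then $\bar u_n\to\phi$ in $L^q$, and $z_n\neq0$ by Theorem \ref{thm:main}(3). Testing the equation of $u_n$ with $z_n$, we get
\[
Q_{\omega,L_n}(z_n)=\int(u_n^p-\bar u_n^p)z_n\le p\int\max\{u_n,\bar u_n\}^{p-1}z_n^2 .
\]
The weight $\max\{u_n,\bar u_n\}^{p-1}$ tends to $\phi^{p-1}$ in $L^{q/(q-2)}$, and $\|z_n\|_q^2\le Q_{\omega,L_n}(z_n)/\mu_{\omega,L_n}$. Hence
\[
(1-o(1))\,Q_{\omega,L_n}(z_n)\le p\int\phi^{p-1}z_n^2 .
\]
As $\phi$ is bounded, this first shows that $Q_{\omega,L_n}(z_n)=O(\|z_n\|_2^2)$. Next, \eqref{eq:lambda} and the Poincar\'e inequality $\|\partial_yz_n\|_2\ge\pi\|z_n\|_2$ bound the right-hand side by
\[
Q_{\omega,L_n}(z_n)-\bigl(\pi^2L_n^{-2}-\lambda(\phi)\bigr)\|z_n\|_2^2 .
\]
Thus $\pi^2L_n^{-2}\le\lambda(\phi)+o(1)$, and $\Lmin\ge\Llin$. The reverse inequality is in Lemma \ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
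Points (1) and (2) are Propositions \ref{prop:stars} and \ref{prop:rectangle}. A compact graph carries a ground state, and this function is a ground state on the book of width $\Lmin$ by Theorem \ref{thm:main}(2). Point (3) thus follows from Proposition \ref{prop:coexist}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(1) The upper bound is in Lemma \ref{lem:upper}. Rearrangement gives $\sigma_\G\ge\sigma_{\R_+}$. Placing compactly supported functions on a half-line of $\G$ gives $\sigma_\G\le\sigma_\R=2\sigma_{\R_+}$. Hence
\[
\sigma_\G(t)\ge\tfrac12(t/\omega)^{\frac12+\alpha}\sigma_\G(\omega).
\]
Choose $L$ so that $(t_1/\omega)^{\frac12+\alpha}=2p^{1+\alpha}$, in the notation of Proposition \ref{prop:modes}. Then $t_1\ge p\omega$, and \eqref{eq:mono} gives $t_k^{\frac12+\alpha}\ge k\,t_1^{\frac12+\alpha}$. Thus \eqref{eq:criterion} holds, and $L\le\Lmin$ is the stated lower bound.

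(2) Let $0\le u\in H^1(\Lib_L)$, and replace each $u(\cdot,y)$ by its symmetric rearrangement on $\R$. This preserves the $L^r$ norms and, by (H), does not increase $\|\partial_xu\|_2$. It does not increase $\|\partial_yu\|_2$ either, because rearrangement is a contraction in $L^2$. Hence $\sigma_{\Lib_L}\ge\sigma_{\R\times[0,L]}$, and in the same way $\sigma_\G\ge\sigma_\R$. The reverse inequalities hold because $\G$ contains a half-line. So $\G$ and $\R$ have the same critical width.

By \cite[Corollary 1.3]{DEL}, the soliton minimizes $Q_\tau(u)/\|u\|_q^2$ on $\R\times(\R/2\pi\mathbb Z)$ when $\tau\le4/(q^2-4)$. After an even reflection in $y$ and a dilation, this shows that $s_{\omega,L}=s_{\omega,\R}$ when $\omega L^2/\pi^2\le4/(q^2-4)$. Conversely, $\phi_\omega^{q/2}$ is a positive eigenfunction of the linearized operator on $\R$, with eigenvalue $-(q^2-4)\omega/4$. Lemma \ref{lem:linear} gives the matching upper bound, and $q^2-4=(p-1)(p+3)$.

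(3) Here constants depend only on $p$. On the grid, \cite[Theorem 2.3]{ADST} states that
\[
\|v\|_q\le C\|v\|_2^{2/q}\|v'\|_2^{1-2/q},\qquad v\in H^1(\G).
\]
Hence $\sigma_\G(t)\ge ct^\alpha$ for all $t>0$. For $t\le1$, the function $v(x)=e^{-\sqrt t(|x_1|+|x_2|)}$ satisfies $Q_t(v)\le C$ and $\int v^q\ge c/t$, so that $\sigma_\G(t)\le Ct^\alpha$. For $t\ge1$, Lemma \ref{lem:lower1d} gives $\sigma_\G(t)\ge\sqrt t$. Consequently, for $\omega\le1/p$, the number $\Lambda$ is comparable to
\[
\omega^{-\alpha}\inf_{p\omega\le t\le1}t^{\alpha-\frac12}.
\]
This is of size $\omega^{-1/2}$ if $\alpha\ge1/2$, and equals $\omega^{-\alpha}$ if $\alpha<1/2$. Theorem \ref{thm:main} gives the size of $\Lmin$.

Finally, periodic graphs carry ground states for every $\omega>0$, see \cite{DDGST}. The bounds above show that $\mu_\G(C\omega)\ge p\mu_\G(\omega)$ for a large constant $C$. By Lemma \ref{lem:linear}, $\Llin\ge c\,\omega^{-1/2}$, and thus $\Lmin/\Llin\to0$ as $\omega\to0$ when $p>5$.
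\end{proof}

\end{document}
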